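\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,boxedminipage}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}

\title{The exact price of coherence in\\ private singular vector computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
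We determine the error with which the top singular vector of a matrix can be computed while protecting its individual entries. We give an $\epsilon$-differentially private algorithm that, on every matrix $A$, finds a unit vector $x$ with $\|Ax\|\ge\sigma_1(A)-O(\sqrt{\mu_1}/\epsilon)$, where $\mu_1$ is the coherence of the top pair of singular vectors alone. The bound has no logarithmic factors and needs no assumption on the spectrum. If there is a spectral gap $\gamma$, the error improves to $O(\mu_1/(\epsilon^2\gamma))$. These bounds are optimal up to constants, even among $(\epsilon,\delta)$-differentially private algorithms. Earlier coherence-dependent bounds, beginning with those of Hardt and Roth, required $\delta>0$ and a condition on the spectrum. We also give a polynomial-time algorithm with pure privacy and error $O((\sqrt{\mu_1\log n}+\mu_1^{1/4}\log n)/\epsilon)$. Some loss is necessary: unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm with pure privacy attains the optimal bound for all~$\epsilon$.
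\end{abstract}

\section{Introduction}

Clustering, ranking and dimension reduction often begin by computing the top singular vector of a data matrix. When each entry of the matrix records a rating, a purchase or a friendship, that vector can disclose private information. Differential privacy prevents this, at a cost in accuracy. For an $n\times n$ matrix $A$, a private unit vector $x$ must in the worst case have $\|Ax\|$ below the top singular value $\sigma_1(A)$ by about $\sqrt n/\epsilon$. For large sparse matrices this can exceed $\sigma_1(A)$ itself.

Hardt and Roth~\cite{HR13} showed that the dimension can be replaced by the \emph{coherence} $\mu(A)$, which is small when no singular vector has a large coordinate. Assuming $\sigma_k\le(1-\eta/2)\sigma_1$, their main theorem gives $(\epsilon,\delta)$-differential privacy with error
\begin{equation}\label{eq:HR}
O\left(\frac{k\log\sigma_1}{\eta}\cdot\frac{\sqrt{\mu(A)\log(1/\delta)}\,\log n}{\epsilon}\right).
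\end{equation}
They also gave a lower bound of order $\sqrt{\mu(A)}/\epsilon$. Later work improved the upper bound~\cite{HP14,BDWY16}. The strongest result we know is due to d'Orsi and Novikov~\cite{dN25}. It needs only the coherence $\mu_1$ of the top singular vectors, and it finds a vector whose angle to the top singular vector has sine
\begin{equation}\label{eq:dN}
O\left(\frac{\sqrt{(\mu_1+\log(1/\delta))\log(1/\delta)}}{\epsilon\,(\sigma_1-\sigma_2)}\right).
\end{equation}
Both bounds are vacuous when the top of the spectrum is flat, and both are vacuous for pure privacy, that is, for $\delta=0$. This leaves a basic question. Is error $O(\sqrt{\mu_1}/\epsilon)$ possible for every matrix, with pure privacy and with no further factors?

We show that it is. We then show that it cannot be achieved in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and we give a polynomial-time algorithm that loses a factor $\sqrt{\log n}$ whenever $\mu_1\ge\log^2n$.

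\subsection{Our Results}

For $A\in\R^{n\times n}$ with top singular vectors $u$ and $v$, put
\[
\mu_1(A)=n\max\{\|u\|_\infty^2,\|v\|_\infty^2\},\qquad\gamma(A)=\sigma_1(A)-\sigma_2(A).
\]
If the top pair is not unique, we take the pair that minimizes $\mu_1$. Always $1\le\mu_1(A)\le\mu(A)\le n$. Our algorithms are given neither $\mu_1$ nor $\gamma$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro-main}
There is an $\epsilon$-differentially private algorithm that, for every matrix $A$, returns a unit vector $x$ such that with probability $0.99$
\[
\|Ax\|\ge\sigma_1(A)-O\left(\min\left\{\frac{\sqrt{\mu_1}}{\epsilon},\frac{\mu_1}{\epsilon^2\gamma}\right\}\right)
\qquad\text{and}\qquad
\sin\angle(x,v)=O\left(\frac{\sqrt{\mu_1}}{\epsilon\gamma}\right).
\]
It also returns a matrix $A_1$ of rank at most one with $\|A-A_1\|_2\le\sigma_2(A)+O(\sqrt{\mu_1}/\epsilon)$.
\end{theorem}

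This improves both \eqref{eq:HR} and \eqref{eq:dN}. It cannot be improved further, even by relaxing privacy.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower}]
For all $4\le\mu\le n$, $\gamma\ge0$, $\epsilon\le1$ and $\delta\le\epsilon/100$, the bounds on $x$ in Theorem~\ref{thm:intro-main} are optimal up to constants among $(\epsilon,\delta)$-differentially private algorithms, over matrices with $\mu_1(A)\le\mu$ and $\gamma(A)\ge\gamma$.
\end{theorem}

\subsection{Efficient algorithms and their limits}

The algorithm of Theorem~\ref{thm:intro-main} samples from an explicit density that is not log-concave, and it is not efficient. A second algorithm is.

\begin{theorem}[Informal, see Theorem~\ref{thm:efficient}]\label{thm:intro-eff}
There is a polynomial-time $\epsilon$-differentially private algorithm that, for every matrix $A$, returns a unit vector $x$ such that with high probability
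\[
\|Ax\|\ge\sigma_1(A)-O\left(\epsilon^{-1}\big(\sqrt{\mu_1\log n}+\mu_1^{1/4}\log n\big)\right).
\]
\end{theorem}

The error is never more than $O(\sqrt{\mu_1}\log n/\epsilon)$, so this too improves \eqref{eq:HR}. Unlike \eqref{eq:dN}, it does not decrease as the gap grows. The difference between our two upper bounds is inherent.

\begin{theorem}[Informal, see Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard}]
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time $\epsilon$-differentially private algorithm has error $O(\sqrt{\mu_1}/\epsilon)$ for all $A$ and $\epsilon$.
\end{theorem}

The proof uses $\epsilon=n^{-2}$. It turns error $\alpha\sqrt{\mu_1}/\epsilon$ into an $O(\alpha)$-approximation to the Euclidean radius of a central section of the cube. The best ratio we know for that problem is $O(\sqrt{\log n})$~\cite{NRT99}, and removing anything from the factor $\sqrt{\log n}$ in Theorem~\ref{thm:intro-eff} would improve it.

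\subsection{Our Techniques}

Let $S$ be symmetric, and let $\lambda$ be close to its top eigenvalue. We sample $x$ from the cube $[-1,1]^n$ with density proportional to $\exp(-\|(\lambda I-S)x\|_1)$. Changing an entry of $S$ changes the exponent by $O(1)$, so this is private. Convexity and symmetry show that the residual $(\lambda I-S)x$ has length $O(\sqrt n)$, whatever the spectrum. It would therefore suffice for $x$ to have length about $r=\sqrt{n/\mu_1}$, which is the length of the largest multiple of the top eigenvector that fits in the cube. A typical sample may be much shorter. We show, however, that long samples have probability at least about $\exp(-O(\sqrt n\,r))$, so we can select them by multiplying the density by $\exp(O(\sqrt n\,\|x\|))$. This tilt can make a few coordinates of the residual large. Since $x$ is bounded, those coordinates do little harm to the Rayleigh quotient.

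The tilt destroys log-concavity. For an efficient algorithm we instead add a random diagonal matrix to $\lambda I-S$, drawn from a log-concave density with a barrier term. The barrier makes the inverse of the shifted matrix large, while keeping each of its rows small. Two steps of noisy inverse iteration then produce a long vector inside a cube. The diagonal matrix is never released. It can absorb any change to the input, because every symmetric matrix is dominated by the diagonal matrix of its absolute row sums.

For hardness, we build a matrix whose top eigenspace is the graph of a private linear map on a given subspace $W$. If $W$ contains a flat vector, the matrix is incoherent and the algorithm must succeed. If it does not, then by duality the map can be moved in any direction at a small $\ell_1$-cost, and privacy forces the algorithm to fail. Success is easy to test.

\subsection{Related Work}

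The closest works are~\cite{HR13} and~\cite{dN25}. Hardt and Roth asked whether the coherence of the leading singular vectors suffices, and d'Orsi and Novikov showed that it does in the presence of a gap. Their result also covers subspaces of higher dimension, which we do not treat. Hardt and Price~\cite{HP14} and Balcan et al.~\cite{BDWY16} sharpened the analysis of the noisy power method. Coherence has recently been used for privacy of whole rows as well~\cite{NEN26,LNEN26}. All of these works use Gaussian noise and need $\delta>0$.

Under pure privacy, Chaudhuri, Sarwate and Sinha~\cite{CSS12} and Kapralov and Talwar~\cite{KT13} gave worst-case bounds for stronger notions of adjacency. Chen, Sridharan and Steurer~\cite{CSS26} recently gave efficient purely private algorithms for several problems with low-rank structure, including community detection, by sketching a convex relaxation.

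Our sampling steps are instances of the exponential mechanism~\cite{MT07}. Scoring a point by the norm of a residual appears in the $K$-norm mechanism~\cite{HT10} and in its gradient version~\cite{RA19}. Lemma~\ref{lem:residual} is modeled on Talagrand's two-level concentration for the exponential measure~\cite{Tal91}, and Lemma~\ref{lem:long} is in the spirit of \v Sid\'ak's inequality~\cite{Sid67}. Barriers given by traces of inverse powers come from spectral sparsification~\cite{BSS12,ALO15}. Our statistical lower bound is a reconstruction argument, as in~\cite{DN03,HR13}; the proof in~\cite{HR13} sets $\epsilon=\mu/n$, whereas ours covers all $\epsilon\le1$ and all gaps. Hardness of approximating radii of polytopes is due to Brieden~\cite{Bri02} and to Varadarajan et al.~\cite{VVYZ07}.

\section{Preliminaries}

We work with $n\times n$ matrices, $n\ge2$. A rectangular matrix can be padded with zeros. We write $\|x\|$ for the Euclidean norm of a vector, $\|A\|_2$ for the spectral norm, and $\|A\|_1=\sum_{ij}|A_{ij}|\ge\|A\|_2$. The Laplace distribution $\Lap(1)$ has density $e^{-|t|}/2$. The letter $C$ denotes absolute constants that may change from line to line.

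\begin{definition}
Two matrices are \emph{neighboring} if they differ in one entry, by at most $1$. An algorithm $\mathcal A$ is \emph{$(\epsilon,\delta)$-differentially private} if $\Pr\{\mathcal A(A)\in E\}\le e^\epsilon\Pr\{\mathcal A(A')\in E\}+\delta$ for all neighboring $A,A'$ and all events $E$. When $\delta=0$ it is \emph{$\epsilon$-differentially private}.
\end{definition}

It is convenient to scale $\epsilon$ away. An algorithm on symmetric matrices is \emph{$c$-stable} if, for all $S,S'$ and $E$,
\[
\Pr\{\mathcal A(S)\in E\}\le e^{c\|S-S'\|_1}\,\Pr\{\mathcal A(S')\in E\}.
\]
These constants add under adaptive composition. We will often use that if two nonnegative functions agree pointwise up to a factor $e^{\pm t}$, then the densities proportional to them agree up to $e^{\pm2t}$.

We need three known results.

\begin{fact}[Pr\'ekopa~\cite{Pre73}]\label{fact:prekopa}
Every marginal of an even, integrable, log-concave function is even and log-concave. In particular, it is nonincreasing along rays from the origin.
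\end{fact}

\begin{theorem}[Private selection {\cite[Theorem 3.2]{LT19}}]\label{thm:LT}
Let $\mathcal Q$ be an $\epsilon$-differentially private algorithm that outputs a candidate and a score. Run $\mathcal Q$ repeatedly, stopping after each run with a fixed probability $q$, and output the candidate with the highest score. This is $3\epsilon$-differentially private.
\end{theorem}

\begin{theorem}[Log-concave sampling~\cite{LV06,LV07}]\label{thm:LV}
Let $V\colon\R^d\to\R\cup\{\infty\}$ be convex and given by an evaluation oracle. Suppose $V(z)\ge2^{-b}\|z\|-2^b$ for all $z$, and $V\le2^b$ on a known ball of radius $2^{-b}$. Then the density proportional to $e^{-V}$ can be sampled to total variation error $\xi$ in time $\poly(d,b,\log(1/\xi))$.
\end{theorem}

\subsection{Reduction to symmetric matrices}

For a symmetric matrix $S$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and a unit vector $z$, put $\err_S(z)=\lambda_1-z^TSz$. The \emph{coherence} of a unit vector $u\in\R^n$ is $n\|u\|_\infty^2$. As in~\cite{HR13}, we pass from $A$ to
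\[
S=\theta\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad\theta>0.
\]

\begin{lemma}\label{lem:dilation}
A $c$-stable algorithm applied to $S$ is $2c\theta$-differentially private in $A$. The top two eigenvalues of $S$ are $\theta\sigma_1$ and $\theta\sigma_2$, and $(u,v)/\sqrt2$ is a top eigenvector of coherence $\mu_1(A)$. If $z=(y,x)$ is a unit vector and $\mathcal E=\err_S(z)/\theta$, then
\begin{enumerate}
\item $\|Ax\|\ge(\sigma_1-\mathcal E)\|x\|$;
\item if $\gamma=\gamma(A)>0$, then $\|\pm\sqrt2\,z-(u,v)\|\le2\sqrt{\mathcal E/\gamma}$ for one choice of sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Neighboring matrices give $\|S-S'\|_1\le2\theta$, and the eigenvalues of $S$ are $\pm\theta\sigma_i$. The first item follows from $\sigma_1-\mathcal E=2y^TAx\le2\|y\|\|Ax\|$ and $2\|x\|\|y\|\le1$. For the second, let $\phi\in[0,\pi/2]$ be the angle between $\pm z$ and $(u,v)$. Then $\gamma\sin^2\phi\le\mathcal E$, and the squared distance in question is $4(1-\cos\phi)\le4\sin^2\phi$.
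\end{proof}

\section{Sampling vectors with small residual}\label{sec:optimal}

In this section $S$ is a symmetric $n\times n$ matrix, $\gamma=\lambda_1-\lambda_2$, and $u$ is any unit top eigenvector. Let $\mu$ be the coherence of $u$, and put
\[
w=u/\|u\|_\infty,\qquad r=\|w\|=\sqrt{n/\mu},\qquad Q=[-1,1]^n.
\]
For $\lambda\in\R$, let $\pi_\lambda$ be the probability density on $Q$ proportional to $\exp(-\|(\lambda I-S)x\|_1)$. The algorithm appears in Figure~\ref{fig:TRS}.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
\textbf{Input:} Symmetric $S\in\R^{n\times n}$, confidence parameter $h\ge1$.
\begin{enumerate}
\item Let $\hat\lambda=\lambda_1+\Lap(1)$ and $\hat\gamma=\gamma+\Lap(1)$.
\item Put $\kappa=1/\max\{1,\hat\gamma-h\}$, $\ell=\ln(60hn^{3/2})$, $p=2(\ell+h)$, and
\[\psi(t)=96\kappa\sqrt n\,t+p\ln t.\]
\item Sample $(\lambda,x)\in[\hat\lambda-h,\hat\lambda+h]\times Q$ with density proportional to $\pi_\lambda(x)\,e^{\psi(\|x\|)}$.
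\end{enumerate}
\textbf{Output:} $\bar x=x/\|x\|$ and $\hat\gamma$.
\end{boxedminipage}
\caption{Tilted residual sampling (TRS)}\label{fig:TRS}
\end{figure}

\begin{lemma}\label{lem:TRSprivacy}
TRS is $7$-stable.
\end{lemma}

\begin{proof}
Let $t=\|S-S'\|_1$. Each eigenvalue changes by at most $t$, so Step 1 is $3$-stable. For $x\in Q$ we have $\|(S-S')x\|_1\le t$, so each $\pi_\lambda$ changes by a factor $e^{\pm2t}$. Given $\hat\lambda$ and $\hat\gamma$, the density in Step 3 therefore changes by a factor $e^{\pm4t}$.
\end{proof}

\subsection{The residual is small}

The first lemma says that the residual behaves like a vector of length $O(\sqrt n)$ plus a vector whose $\ell_1$-norm has an exponential tail.

\begin{lemma}\label{lem:residual}
Suppose $\lambda$ is not an eigenvalue of $S$. Let $x\sim\pi_\lambda$ and $g=(\lambda I-S)x$. There is a function $\tau=\tau(g)\ge0$ such that $\E e^\tau\le2$ and
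\[
|\langle y,g\rangle|\le8\sqrt n\,\|y\|+2\tau\|y\|_\infty\qquad\text{for all }y\in\R^n.
\]
\end{lemma}

\begin{proof}
The density of $g$ is proportional to $e^{-\|g\|_1}$ on a symmetric convex body. Fix $J\subseteq[n]$. By Fact~\ref{fact:prekopa}, the restriction $g_J$ has density $e^{-\|z\|_1}F(z)$ with $F(2z)\le F(z)$. Hence
\[
\E e^{\|g_J\|_1/2}=\int e^{-\|z\|_1/2}F(z)\,dz=2^{|J|}\int e^{-\|z\|_1}F(2z)\,dz\le2^{|J|}.
\]
Define $\tau=\max_J\{\frac12\|g_J\|_1-|J|\ln(4en/|J|)\}$, where the empty set contributes $0$. Since $\binom nj\le(en/j)^j$, we get $\E e^\tau\le\sum_{j\ge0}2^{-j}=2$.

Let $g_i^*$ and $y_i^*$ be the absolute values of the coordinates in decreasing order, and let $a_i=2\ln(4en/i)$. The definition of $\tau$ gives $\sum_{i\le j}g_i^*\le2\tau+\sum_{i\le j}a_i$ for every $j$. Summation by parts yields
\[
|\langle y,g\rangle|\le\sum_iy_i^*g_i^*\le2\tau y_1^*+\sum_iy_i^*a_i.
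\]
Finally, $\|a\|^2\le4n\int_0^1\ln^2(4e/t)\,dt\le64n$.
\end{proof}

\subsection{Long vectors are not too rare}

At $\lambda=\lambda_1$ the score is invariant under translation by $w$. Only the walls of the cube obstruct the translation, and the next lemma bounds their effect.

\begin{lemma}\label{lem:long}
If $x\sim\pi_{\lambda_1}$, then
\[
\Pr\{\|x\|\ge r/4\}\ge\frac1{4\sqrt n}\exp\left(-\frac{12\sqrt n\,r}{\max\{1,\gamma\}}\right).
\]
\end{lemma}

\begin{proof}
Put $M=\lambda_1I-S$. For $\vartheta\in[0,1]$ let $a_i=1-\vartheta|w_i|/2\in[\frac12,1]$ and $Q_\vartheta=\prod_i[-a_i,a_i]$. Define
\[
G(\vartheta)=\int_{u^\perp\cap Q_\vartheta}e^{-\|My\|_1}\,dy,
\]
and let $\nu_\vartheta$ be the corresponding probability measure on $u^\perp\cap Q_\vartheta$.

We first bound the length of $y\sim\nu_\vartheta$. By Fact~\ref{fact:prekopa}, each coordinate $(My)_i$ either vanishes identically or has density $e^{-|t|}F(t)$ with $F$ nonincreasing in $|t|$. Its second moment is thus at most that of $\Lap(1)$, which is $2$. We also have $\|My\|\ge\gamma\|y\|$ and $\|y\|\le\sqrt n$. Therefore
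\[
\E\|y\|\le m:=\sqrt{2n}/\max\{1,\gamma\}.
\]

Next we shrink the box. Each $y_i$ either vanishes identically or has a density on $[-a_i,a_i]$ that is even and nonincreasing in $|y_i|$. So for $0\le t\le1/4$,
\[
\Pr\{|y_i|>a_i-t\}\le\frac{t}{a_i/2}\,\Pr\{|y_i|\ge a_i/2\}\le16\,t\,\E|y_i|.
\]
Take $t=|w_i|/(2k)$ for an integer $k\ge2$. A union bound and the Cauchy--Schwarz inequality give
\[
1-\frac{G(\vartheta+1/k)}{G(\vartheta)}\le\frac8k\,\E\sum_i|w_i||y_i|\le\frac{8rm}k.
\]
Multiplying $k$ such bounds and letting $k\to\infty$, we obtain $G(1)\ge e^{-8rm}G(0)$.

Now write $x=y+tw$ with $y\perp u$. As $Mw=0$, the density of $t$ is proportional to
\[
H(t)=\int_{u^\perp}e^{-\|My\|_1}\,\mathbf 1\{y+tw\in Q\}\,dy.
\]
By Fact~\ref{fact:prekopa}, $H(t)\le H(0)=G(0)$. Also $H$ vanishes for $|t|>\sqrt n$, because $|t|\le|t|r\le\|x\|$. If $|t|\le1/2$, then $Q_1+tw\subseteq Q$, so $H(t)\ge G(1)$. Hence $\frac14\le|t|\le\frac12$ holds with probability at least $G(1)/(4\sqrt n\,G(0))$. On this event $\|x\|\ge r/4$. The lemma follows from $8\sqrt2\le12$.
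\end{proof}

\subsection{The effect of the tilt}

\begin{lemma}\label{lem:TRSutility}
Let $\Delta=\sqrt\mu+h$. With probability at least $1-5e^{-h}$, the output of TRS satisfies $|\hat\gamma-\gamma|\le h$ and $\err_S(\bar x)\le C\min\{\Delta,\Delta^2/\gamma\}$.
\end{lemma}

\begin{proof}
With probability at least $1-2e^{-h}$ we have $|\hat\lambda-\lambda_1|\le h$ and $|\hat\gamma-\gamma|\le h$. Fix such values, and note that $\kappa\ge1/\max\{1,\gamma\}$. Let $\Pi$ be the law of $(\lambda,x)$ when $\lambda$ is uniform on $[\hat\lambda-h,\hat\lambda+h]$ and $x\sim\pi_\lambda$. The algorithm samples from $e^{\psi(\|x\|)}\,d\Pi/Z$, where $Z=\E_\Pi e^{\psi(\|x\|)}$.

Under $\Pi$, we have $|\lambda-\lambda_1|\le1/n$ with probability at least $1/(2hn)$. For such $\lambda$ the scores at $\lambda$ and $\lambda_1$ differ by at most $1$, so $\pi_\lambda\ge e^{-2}\pi_{\lambda_1}$. Lemma~\ref{lem:long} and $8e^2\le60$ give
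\[
\Pi\{\|x\|\ge r/4\}\ge\exp(-\ell-12\kappa\sqrt n\,r).
\]
The function $\psi$ is increasing, and $\psi(r/4)-\psi(r/8)=12\kappa\sqrt n\,r+p\ln2$ with $p\ln2\ge\ell+h$. Therefore
\[
Z\ge\exp(\psi(r/8)+h).
\]

This bound has two consequences for the sample drawn by the algorithm. First, $\|x\|\ge r/8$ except with probability $e^{-h}$. Second, with $\tau$ as in Lemma~\ref{lem:residual},
\[
\E\exp\big(\tau-\psi(\|x\|)\big)=\frac{\E_\Pi e^\tau}Z\le2\exp(-\psi(r/8)-h).
\]
By Markov's inequality, except with probability $2e^{-h}$,
\[
\tau\le\psi(\|x\|)-\psi(r/8)\le\big(96\kappa\sqrt n+8p/r\big)\|x\|.
\]
Assume that both events hold. Since $p\le C(\sqrt n+h)$, we have $p/r\le C\Delta$. Divide the inequality of Lemma~\ref{lem:residual} by $\|x\|$, and use $|\lambda-\lambda_1|\le2h$ and $\|y\|_\infty\le\|y\|$. With $M=\lambda_1I-S$, this gives
\[
|\langle y,M\bar x\rangle|\le C\Delta\|y\|+C\kappa\sqrt n\,\|y\|_\infty\qquad\text{for all }y.
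\]
Take $y=\bar x-\langle\bar x,u\rangle u$. Then $\langle y,M\bar x\rangle=\err_S(\bar x)$ and $\|y\|_\infty\le8/r+1/r$. Hence
\begin{equation}\label{eq:key}
\err_S(\bar x)\le C\Delta\|y\|+C\kappa\sqrt\mu.
\end{equation}

As $\|y\|\le1$ and $\kappa\le1$, the error is at most $C\Delta$. If $\gamma<4h$, this is also at most $4C\Delta^2/\gamma$. If $\gamma\ge4h$, then $\kappa\le2/\gamma$. Substituting $\|y\|^2\le\err_S(\bar x)/\gamma$ into \eqref{eq:key} and solving gives $\err_S(\bar x)\le C\Delta^2/\gamma$.
\end{proof}

We can now state the main theorem in full.

\begin{theorem}\label{thm:main}
For all $\epsilon>0$ and $\beta\in(0,1)$ there is an $\epsilon$-differentially private algorithm with the following guarantee. Let $A\in\R^{n\times n}$ be arbitrary, and put $\gamma=\gamma(A)$ and $\Delta=(\sqrt{\mu_1(A)}+\ln(1/\beta))/\epsilon$. The algorithm outputs a unit vector $x$ and a matrix $A_1$ of rank at most one such that, with probability at least $1-\beta$,
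\[
\|Ax\|\ge\sigma_1-C\min\left\{\Delta,\frac{\Delta^2}\gamma\right\},\qquad
\sin\angle(x,v)\le\frac{C\Delta}\gamma,\qquad
\|A-A_1\|_2\le\sigma_2+C\Delta.
\]
\end{theorem}

\begin{proof}
Run TRS on the matrix $S$ of Lemma~\ref{lem:dilation}, with $\theta=\epsilon/14$ and $h=\ln(5/\beta)$. Write its output as $(y_0,x_0)$ and $\hat\gamma$. Return $x=x_0/\|x_0\|$ and $A_1=2(\hat\gamma/\theta)y_0x_0^T$. Privacy follows from Lemma~\ref{lem:TRSprivacy}.

By Lemma~\ref{lem:TRSutility}, with probability $1-\beta$ we have $\mathcal E\le C\min\{\Delta,\Delta^2/\gamma\}$ and $|\hat\gamma/\theta-\gamma|\le C\Delta$. The first two bounds now follow from Lemma~\ref{lem:dilation}. Its second item also gives $\gamma\|2y_0x_0^T-uv^T\|_2\le5\sqrt{\mathcal E\gamma}\le C\Delta$. The third bound follows by the triangle inequality, since $\|A-\gamma uv^T\|_2=\sigma_2$ and $\|2y_0x_0^T\|_2\le1$.
\end{proof}

\section{Inverse Iteration with a Hidden Shift}\label{sec:efficient}

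We turn to the efficient algorithm. We keep the notation $S$, $u$ and $\mu$, and put $L=100\ln n$. The algorithm takes a parameter $s\in[1/8,n/4]$, which is a guess for the order of $n/\mu$. For $\lambda\in\R$ and $d\in\R^n$, define
\[
M=\lambda I+\diag(d)-S,\qquad V(\lambda,d)=s\lambda+\sum_id_i+\frac{L^4}3\tr M^{-3}.
\]
We set $V=\infty$ unless $d\ge0$ and $M\succ0$. The function $V$ is convex. On its domain $\tr M>0$, so $\|d\|_1\ge-n\lambda-\|S\|_1$. Considering the two signs of $\lambda$ separately, we get
\begin{equation}\label{eq:growth}
V(\lambda,d)\ge\tfrac18\big(|\lambda|+\|d\|_1\big)-\|S\|_1.
\end{equation}
In particular, $e^{-V}$ is integrable.

\begin{figure}[ht]
\begin{boxedminipage}{\textwidth}
\textbf{Input:} Symmetric $S\in\R^{n\times n}$, parameter $s\in[1/8,n/4]$.
\begin{enumerate}
\item Sample $(\lambda,d)$ with density proportional to $e^{-V}$. Put $M=\lambda I+\diag(d)-S$.
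\item Let $y_0\sim N(0,1/L)^n$.
\item For $t=1,2$: sample $y_t\in[-36,36]^n$ with density proportional to
\[\exp(-\|My_t-Ly_{t-1}\|_1).\]
\end{enumerate}
\textbf{Output:} $z=y_2/\|y_2\|$.
\end{boxedminipage}
\caption{Shifted inverse iteration (SII)}\label{fig:SII}
\end{figure}

\begin{lemma}\label{lem:SIIprivacy}
SII is $290$-stable.
\end{lemma}

\begin{proof}
Let $S'=S+E$ and $t=\|E\|_1$. Put $f_i=\sum_j|E_{ij}|$ and $F=\diag(f)-E$. Then $F\succeq0$ by diagonal dominance, and $\|F\|_1\le2t$. We compare the choice $(\lambda,d)$ on input $S$ with the choice $(\lambda,d+f)$ on input $S'$. The latter gives the matrix $M+F\succeq M$, so
\[
V'(\lambda,d+f)\le V(\lambda,d)+t.
\]
Integrating gives $\int e^{-V'}\ge e^{-t}\int e^{-V}$. The same holds with $S$ and $S'$ exchanged. Thus the density of $(\lambda,d+f)$ under $S'$ is at least $e^{-2t}$ times that of $(\lambda,d)$ under $S$.

On the cube in Step 3, replacing $M$ by $M+F$ changes the exponent by at most $72t$. Each of the two conditional densities changes by a factor $e^{\pm144t}$. Integrating over $\lambda$, $d$, $y_0$ and $y_1$ proves the lemma.
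\end{proof}

The next lemma describes the shift. Write $R=M^{-1}$ and
\[
\rho_i=\big((R^4)_{ii}\big)^{-1/4},\qquad\rho=(\tr R^4)^{-1/4}.
\]
Jensen's inequality gives
\begin{equation}\label{eq:rows}
\|R^2e_i\|=\rho_i^{-2},\qquad R_{ii}\le\|Re_i\|\le\rho_i^{-1}.
\end{equation}

\begin{lemma}\label{lem:shift}
Suppose $s\le n/(4\mu)$. With probability at least $0.99$, Step 1 gives
\begin{enumerate}
\item $\rho_i\ge L/4$ for all $i$;
\item $\rho\le3Ls^{-1/4}$;
\item $\lambda\ge\lambda_1-3L(n/s)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, note that $\partial V/\partial d_i=1-(L/\rho_i)^4$ and
\[
\frac{\partial}{\partial d_i}R^2e_i=-(R^2)_{ii}\,Re_i-R_{ii}\,R^2e_i.
\]
By \eqref{eq:rows} this vector has norm at most $2\rho_i^{-3}$. Hence $\rho_i=\|R^2e_i\|^{-1/2}$ is $1$-Lipschitz in $d_i$. Suppose $\rho_i\le L/4$, and increase $d_i$ by $L/4$. Throughout the move $\rho_i\le L/2$, so $V$ decreases by at least $15L/4$. Translation preserves volume, and so $\Pr\{\rho_i\le L/4\}\le e^{-15L/4}$.

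For the second item, we have $\partial V/\partial\lambda=s-(L/\rho)^4$. The least eigenvalue of $M$ is at least $\rho$, so $0\le\partial\rho/\partial\lambda=\rho^5\tr R^5\le1$. Put $\rho_0=Ls^{-1/4}$. Suppose $\rho\ge3\rho_0$, and decrease $\lambda$ by $\rho_0$. Throughout the move $M\succ0$ and $\rho\ge2\rho_0$, so $V$ decreases by at least $\frac{15}{16}s\rho_0\ge L/6$. Thus $\Pr\{\rho\ge3\rho_0\}\le e^{-L/6}$.

For the third item, put $t_0=L(n/s)^{1/4}$. If $\lambda\ge\lambda_1+t_0$ and $d\ge0$, then $M\succeq t_0I$, and the barrier term is at most $nL^4/(3t_0^3)=st_0/3$. Hence
\[
\int e^{-V}\ge s^{-1}\exp(-s\lambda_1-4st_0/3).
\]
If instead $\lambda=\lambda_1-t$, then $u^TMu>0$ forces $\sum_iu_i^2d_i\ge t$. Since $2su_i^2\le1/2$, for independent standard exponential variables $d_i$ this has probability at most
\[
e^{-2st}\prod_i(1-2su_i^2)^{-1}\le e^{-2st+4s}.
\]
The integral of $e^{-V}$ over $\lambda\le\lambda_1-3t_0$ is therefore at most
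\[
\int_{3t_0}^\infty e^{-s\lambda_1+st}e^{-2st+4s}\,dt=s^{-1}\exp(-s\lambda_1-3st_0+4s).
\]
As $t_0\ge L\ge6$, the ratio of the two integrals is at most $e^{-st_0}\le e^{-L/8}$. The failure probabilities sum to less than $0.01$.
\end{proof}

\begin{lemma}\label{lem:SIIutility}
If $n/(8\mu)\le s\le n/(4\mu)$, then with probability at least $1/2$ the output of SII satisfies $\err_S(z)\le C(\sqrt{\mu L}+\mu^{1/4}L)$.
\end{lemma}

\begin{proof}
Fix $(\lambda,d)$ as in Lemma~\ref{lem:shift}. Let $g_1,g_2$ have independent $\Lap(1)$ coordinates. Given $y_{t-1}$, the vector $y_t$ is distributed as $R(Ly_{t-1}+g_t)$ conditioned on lying in the cube. We may therefore couple $(y_1,y_2)$ with
\[
\tilde y_1=LRy_0+Rg_1,\qquad\tilde y_2=R(L\tilde y_1+g_2)=L^2R^2y_0+LR^2g_1+Rg_2
\]
so that the pairs agree whenever both $\tilde y_1$ and $\tilde y_2$ lie in the cube.

By \eqref{eq:rows}, the rows of $R$ have norm at most $4/L$ and those of $R^2$ at most $16/L^2$. Apply Lemma~\ref{lem:tails} to each coordinate of the five terms above. Except with probability $15ne^{-L/2}$, we get $\|\tilde y_1\|_\infty\le4+4$ and $\|\tilde y_2\|_\infty\le16+16+4$. So the pairs agree.

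The term $L^2R^2y_0$ is Gaussian, and its covariance has trace $L^3\rho^{-4}$. By Lemma~\ref{lem:anti}, with probability at least $0.94$ we have $\|\tilde y_2\|^2\ge L^3\rho^{-4}/1000$. On the other hand, $\tr R^2\le\sqrt n\,\rho^{-2}$ gives
\[
\E\|M\tilde y_2\|^2=L^2(L+2)\tr R^2+2n\le2L^3\sqrt n\,\rho^{-2}+2n.
\]
With probability $0.9$, the squared norm is at most ten times this bound. When all these events hold,
\[
\|Mz\|^2\le C\big(\sqrt n\,\rho^2+n\rho^4/L^3\big)\le C\big(L^2\sqrt{n/s}+Ln/s\big).
\]
Since $d\ge0$, we have $z^TSz\ge\lambda-\|Mz\|$. The third item of Lemma~\ref{lem:shift} and $n/s\le8\mu$ complete the proof.
\end{proof}

It remains to choose $s$ and to make sure that approximate sampling does not spoil pure privacy. Both steps are standard.

\begin{theorem}\label{thm:efficient}
For $\epsilon\in(0,1]$ and $b\ge1$ there is an $\epsilon$-differentially private algorithm, running in time $\poly(n,b,\log(1/\epsilon))$, with the following guarantee. For every $A\in\R^{n\times n}$ with entries in $[-2^b,2^b]$, it outputs a unit vector $x$ such that with probability at least $1-1/n$
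\[
\|Ax\|\ge\sigma_1(A)-\frac C\epsilon\left(\sqrt{\mu_1(A)\log n}+\mu_1(A)^{1/4}\log n\right).
\]
\end{theorem}

\begin{proof}
Clip the entries to $[-2^b,2^b]$, which preserves neighbors. Form $S$ as in Lemma~\ref{lem:dilation}, with dimension $N=2n$ and $\theta=\epsilon/(12\cdot291)$. Fix a grid $Y$ of $2^{\poly(n,b)}$ directions, fine enough that rounding a unit vector $x$ to $Y$ changes $\|Ax\|$ by at most $1$.

A \emph{trial} picks $s$ uniformly among the powers of two in $[1/8,N/4]$ and runs SII to get $z=(y,x)$. Its candidate is $x/\|x\|$ rounded to $Y$, and its score is $\lfloor z^TSz+\Lap(1)\rfloor$. A trial is $291$-stable, hence $\epsilon/6$-differentially private. Apply Theorem~\ref{thm:LT} with $q=1/(100N^2)$. The resulting algorithm is $\epsilon/2$-differentially private.

There are at most $2N$ choices of $s$, and one of them satisfies the hypothesis of Lemma~\ref{lem:SIIutility}. So each trial meets the bound of that lemma with probability at least $1/(4N)$. We stop before seeing such a trial with probability at most $4Nq=1/(25N)$. The probability that the noise in some score exceeds $L=100\ln N$ in absolute value is at most $e^{-L}/q$. Outside these events, the selected trial has error at most $2L+1$ more than the bound of Lemma~\ref{lem:SIIutility}. Lemma~\ref{lem:dilation} gives the stated accuracy.

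Now put $\xi=\epsilon/(100n|Y|)$. The densities in SII are log-concave, and Theorem~\ref{thm:LV} applies to them. For Step 1, use \eqref{eq:growth} and the ball of radius $1/2$ around $\lambda=\|S\|_1+2$, $d=(1,\dots,1)$. For Step 3, note that $(\lambda,d,y_0)$ has norm $2^{\poly(n,b,\log(1/\epsilon))}$ outside an event of probability far below $\xi$. Stopping after $O(N^2\log(1/\xi))$ trials, we can thus simulate the algorithm to total variation error $\xi$ in the stated time.

Finally, with probability $1/(10n)$ replace the output by a uniform element of $Y$. Under exact sampling, every output then has probability at least $1/(10n|Y|)=10\xi/\epsilon$. The simulation changes each such probability by a factor $1\pm\epsilon/10$. Since $(1+\epsilon/10)/(1-\epsilon/10)\le e^{\epsilon/2}$, the simulated algorithm is $\epsilon$-differentially private. Its failure probability is below $1/n$.
\end{proof}

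\section{Lower Bound}

We show that Theorem~\ref{thm:main} is tight throughout the range of parameters. The hard matrices encode a string of bits in their top singular vector.

\begin{theorem}\label{thm:lower}
Let $4\le\mu\le n$, $\gamma\ge0$, $0<\epsilon\le1$ and $\delta\le\epsilon/100$. For every $(\epsilon,\delta)$-differentially private algorithm that outputs a unit vector $x$, there is a matrix $A\in\R^{n\times n}$ with $\mu_1(A)\le\mu$ and $\gamma(A)\ge\gamma$ on which, with probability more than $1/5$,
\[
\sin\angle(x,v)=\Omega\left(\min\left\{1,\frac{\sqrt\mu}{\epsilon\gamma}\right\}\right)
\quad\text{and}\quad
\sigma_1(A)-\|Ax\|=\Omega\left(\min\left\{\frac{\sqrt\mu}\epsilon,\frac\mu{\epsilon^2\gamma}\right\}\right).
\]
\end{theorem}

\begin{proof}
Put $s=\lceil n/\mu\rceil$, $k=\lfloor n/(2s)\rfloor$ and $m=sk$. Then $k\ge\mu/8$ and $n/4\le m\le n/2$. Further put
\[
t=\lfloor1/\epsilon\rfloor,\qquad\tau=t\sqrt k/2,\qquad\sigma=\tau+\max\{\tau,\gamma\},\qquad\Lambda=\sqrt{\sigma^2-\tau^2}.
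\]
Note that $\tau=\Omega(\sqrt\mu/\epsilon)$. For $b\in\{-1,1\}^m$, define $A_b$ as follows. Column $j\le m$ has one nonzero entry, equal to $b_jt/2$, in row $\lceil j/k\rceil$. The next $m$ columns equal $\Lambda/\sqrt{sm}$ in the first $s$ rows. All other entries vanish.

Let $u$ be the unit vector that is constant on the first $s$ coordinates and zero elsewhere. On those coordinates, $A_bA_b^T=\tau^2I+\Lambda^2uu^T$. So $\sigma_1=\sigma$ and $\sigma_2\le\tau$, and the top right singular vector is
\[
v=\frac1{\sigma\sqrt m}\,(\tau b,\ \Lambda\mathbf 1,\ 0).
\]
Thus $\gamma(A_b)\ge\gamma$ and $\mu_1(A_b)\le\max\{n/s,n/m\}\le\mu$.

Let $\phi=\angle(x,v)$. We have $\sigma^2-\|A_bx\|^2\ge\frac34\sigma^2\sin^2\phi$, so $\sigma-\|A_bx\|\ge\frac38\sigma\sin^2\phi$. Both claims therefore follow if, for some $b$, we have $\sin\phi>\tau/(10\sigma)$ with probability more than $1/5$. Suppose there is no such $b$.

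Choose the sign of $x$ so that its coordinates $m+1,\dots,2m$ have a nonnegative sum, and let $\hat b_j$ be the sign of $x_j$. Since $\Lambda/\sigma\ge\sqrt3/2$, the inequality $\sin\phi\le\tau/(10\sigma)$ implies $\|x-v\|^2\le\tau^2/(50\sigma^2)$ for this choice of sign. In that case $\hat b$ differs from $b$ in at most $m/50$ places. The expected fraction of errors is thus at most $1/5+1/50<1/4$.

On the other hand, flipping $b_j$ changes one entry of $A_b$ by $t$, which takes $t$ steps between neighbors. For uniformly random $b$, privacy gives
\[
\Pr\{\hat b_j=b_j\}\le e^{t\epsilon}\,\Pr\{\hat b_j\ne b_j\}+te^{t\epsilon}\delta\le e\,\Pr\{\hat b_j\ne b_j\}+e/100.
\]
Hence $\Pr\{\hat b_j\ne b_j\}>1/4$ for every $j$, a contradiction.
\end{proof}

\section{Computational Lower Bound}

For a subspace $W\subseteq\R^N$, let
\[
\rad(W)=\max\{\|w\|:w\in W,\ \|w\|_\infty\le1\}.
\]
The \emph{$K$-gap radius problem} is the following. Given a rational basis of $W$ and a rational $\rho\ge1$, distinguish $\rad(W)\ge K\rho$ from $\rad(W)\le\rho$.

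\begin{theorem}\label{thm:hard}
Let $\alpha(n)\ge1$ be nondecreasing and efficiently computable, and put $\epsilon=n^{-2}$. Suppose a randomized polynomial-time algorithm $\mathcal A$ is $\epsilon$-differentially private on rational $n\times n$ matrices. Suppose that whenever $\gamma(A)>0$, it returns with probability at least $1/2$ a unit vector $x$ with
\[
\|Ax\|\ge\sigma_1(A)-\frac{\alpha(n)}\epsilon\max\left\{\sqrt{\mu_1(A)},\,n^{1/3}\right\}.
\]
Then the $K$-gap radius problem in $\R^N$ can be solved in randomized polynomial time for $K=C\alpha(CN^3)$.
\end{theorem}

The proof uses accuracy only on matrices with polynomially bounded entries. On these, Theorem~\ref{thm:efficient} meets the hypothesis with $\alpha=O(\sqrt{\log n})$.

\begin{proof}
Let $T$ be a perfect square of order $C_1N^3$, for a large constant $C_1$. Put
\[
n=N+T,\qquad\eta=1/3000,\qquad K=16\alpha(n)/\eta^2,\qquad\Lambda=\sqrt T/\rho.
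\]
We may assume $K\rho\le\sqrt N$, as $\rad(W)\le\sqrt N$.

For a real matrix $A$, let $p_A(x)$ be the probability that $\mathcal A$ outputs $x$ on the entrywise floor $\lfloor n^2A\rfloor$. There are countably many outputs. The matrices $\lfloor n^2A\rfloor$ and $\lfloor n^2A'\rfloor$ are joined by at most $n^2\|A-A'\|_1+n^2$ steps between neighbors, so
\begin{equation}\label{eq:group}
p_A(x)\le e^{\|A-A'\|_1+1}\,p_{A'}(x).
\end{equation}

\paragraph{The reduction.}
Let $P$ be the orthogonal projection onto $W$, and put $P^\perp=I-P$ and $\Sigma=\rho^{-2}P+P^\perp\preceq I$. Draw $B\in\R^{N\times T}$ with independent $N(0,\Sigma)$ columns, and define
\[
M_B=\begin{pmatrix}\Lambda NP^\perp+BB^T/\Lambda&-B\\-B^T&\Lambda I\end{pmatrix},\qquad A_B=\Gamma I-M_B,\qquad\Gamma=6N\Lambda.
\]
For $x=(y,q)\in\R^N\times\R^T$ we have
\begin{equation}\label{eq:form}
x^TM_Bx=\Lambda\left(N\|P^\perp y\|^2+\|q-B^Ty/\Lambda\|^2\right).
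\end{equation}
Call $B$ \emph{typical} if
\[
\|B\|_2\le2\sqrt T,\qquad\|PB\|_2\le2\Lambda,\qquad\|BB^T-T\Sigma\|_1\le\Lambda T.
\]
This has probability at least $0.99$. The first two conditions follow from the usual bound on the norm of a Gaussian matrix. The third follows from Markov's inequality, since the norm has expectation at most $N^2\sqrt{2T}$ and $\Lambda\ge\sqrt{T/N}$. For typical $B$ we have $0\preceq M_B\preceq\Lambda(N+1+4\rho^2)I$, and so $0\preceq A_B\preceq\Gamma I$.

The reduction draws $B$, and then draws $x$ from $p_{A_B}$. It accepts if $B$ is typical and $x^TM_Bx\le\eta^2\Lambda$. Generating the Gaussians to polynomially many bits changes the acceptance probability by $o(1)$.

\paragraph{Case 1: $\rad(W)\ge K\rho$.}
Choose $w\in W$ with $\|w\|_\infty\le1$ and $\|w\|=K\rho$. By \eqref{eq:form}, $z=(w,B^Tw/\Lambda)$ lies in the kernel of $M_B$. The last $T$ coordinates of $z$ are centered Gaussians with variance $K^2/\Lambda^2\le N/T$. So with probability at least $0.98$, $B$ is typical and $\|z\|_\infty\le1$. Then $z/\|z\|$ is a top eigenvector of $A_B$, with coherence at most $n/(K\rho)^2\le2\Lambda^2/K^2$.

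Add a small positive multiple of $zz^T$ to $A_B$, and approximate the result closely by a rational matrix $A^*$. We can arrange that
\[
\|A^*-A_B\|_1\le1,\qquad\gamma(A^*)>0,\qquad\sqrt{\mu_1(A^*)}\le2\Lambda/K.
\]
Also $2\Lambda/K\ge2\sqrt{T/N}\ge n^{1/3}$. Hence on input $n^2A^*$, with probability $1/2$ the algorithm returns $x$ with
\[
\|A_Bx\|\ge\Gamma-2-2\alpha\Lambda/K\ge\Gamma-4\alpha\Lambda/K.
\]
Since $A_B^2\preceq\Gamma A_B$, such an $x$ satisfies $x^TM_Bx\le2(\Gamma-\|A_Bx\|)\le\eta^2\Lambda/2$. The matrices $n^2A^*$ and $\lfloor n^2A_B\rfloor$ are at most $3n^2$ steps apart. The reduction therefore accepts with probability at least $0.98\,e^{-3}/2>1/50$.

\paragraph{Case 2: $\rad(W)\le\rho$.}
Let $E_B$ be the set of unit vectors $x=(y,q)$ with
\[
\|Py\|\ge1/4\qquad\text{and}\qquad\|q-B^TPy/\Lambda\|\le3\eta.
\]
If the reduction accepts, then $x\in E_B$. Indeed, \eqref{eq:form} gives $\|P^\perp y\|\le\eta/\sqrt N$, so $\|B^TP^\perp y/\Lambda\|\le2\eta$, and the second condition follows. This implies $\|q\|\le2\|Py\|+3\eta$. Thus $1\le3\|Py\|+4\eta$, which gives the first condition.

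Let $\tilde A_B$ be $A_B$ with $BB^T$ replaced by $T\Sigma$. For typical $B$ we have $\|A_B-\tilde A_B\|_1\le T$. Let $\varphi$ be the density of $B$. By \eqref{eq:group}, the acceptance probability is at most $e^{T+1}\Xi$, where
\[
\Xi=\sum_x\int\varphi(B)\,p_{\tilde A_B}(x)\,\mathbf 1\{x\in E_B\}\,dB.
\]

Fix $x=(y,q)$ with $\|Py\|\ge1/4$. On $W$, the functional $w\mapsto\langle w,Py\rangle/(\rho\|Py\|)$ is bounded by $\|w\|/\rho\le\|w\|_\infty$. By the Hahn--Banach theorem there is $a\in\R^N$ with
\[
\|a\|_1\le1\qquad\text{and}\qquad Pa=\frac{Py}{\rho\|Py\|}.
\]
In particular, $a^T\Sigma^{-1}a\le2$. Let $t$ be uniform in $[-1,1]^T$, and put $B_t=B+at^T$. Then $\|\tilde A_{B_t}-\tilde A_B\|_1\le2T$. Jensen's inequality and $\E t=0$ give $\E_t\varphi(B_t)\ge e^{-T}\varphi(B)$. Together with \eqref{eq:group}, this shows
\[
\varphi(B)\,p_{\tilde A_B}(x)\le e^{3T+1}\,\E_t\big[\varphi(B_t)\,p_{\tilde A_{B_t}}(x)\big].
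\]
Substituting this bound and translating the variable of integration, we get
\[
\Xi\le e^{3T+1}\sum_x\int\varphi(B)\,p_{\tilde A_B}(x)\,\Pr_t\{x\in E_{B-at^T}\}\,dB.
\]
Subtracting $at^T$ from $B$ moves $B^TPy/\Lambda$ by $-t\|Py\|/\sqrt T$. So the event $x\in E_{B-at^T}$ confines $t$ to a ball of radius $12\eta\sqrt T$. Such a ball has volume at most $(12\eta\sqrt{2\pi e})^T$, so the event has probability at most $(25\eta)^T$. The reduction accepts with probability at most $e^{4T+2}(25\eta)^T\le e^22^{-T}$.

A constant number of repetitions separates the two cases.
\end{proof}

Radius problems of this kind are known to be hard~\cite{Bri02,VVYZ07}. We include the short argument for the exact form that we need.

\begin{corollary}\label{cor:hard}
No algorithm as in Theorem~\ref{thm:hard} has $\alpha=O(1)$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For some $c>0$, none has $\alpha=(\log n)^c$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$.
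\end{corollary}

\begin{proof}
A Label Cover instance is a biregular bipartite graph on $U\cup U'$, with a map $\pi_e\colon[R]\to[R]$ on each edge. A labeling satisfies $e=(a,a')$ if $\pi_e$ sends the label of $a$ to the label of $a'$. By~\cite{ALMSS98,Fei98,Raz98}, for every $t$ a 3SAT formula of size $m$ reduces in time $m^{O(t)}$ to such an instance with $R=7^t$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise no labeling satisfies more than a fraction $\zeta=2^{-\Omega(t)}$ of the edges.

Consider families of vectors $f_a\in\R^R$, for $a\in U\cup U'$, that obey the linear constraints
\[
f_{a'}(j)=\sum_{i:\pi_e(i)=j}f_a(i)\qquad\text{for all }e=(a,a')\text{ and }j\in[R].
\]
Map each family to the list $w$ of all numbers $\langle\varsigma,f_a\rangle$, $\varsigma\in\{-1,1\}^R$, repeating $k=\lceil|U|/(\zeta|U'|)\rceil$ times those with $a\in U'$. Let $W$ be the image. Then
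\[
\|w\|_\infty=\max_a\|f_a\|_1,\qquad\|w\|^2=2^R\Big(\sum_{a\in U}\|f_a\|^2+k\sum_{a'\in U'}\|f_{a'}\|^2\Big).
\]
The indicator vectors of a perfect labeling give $\rad(W)^2\ge2^Rk|U'|$.

Conversely, suppose the formula is unsatisfiable and $\|w\|_\infty\le1$. Independently give each vertex $a$ the label $i$ with probability at least $|f_a(i)|$. The edge $(a,a')$ is satisfied with probability at least $\|f_{a'}\|^2$. By regularity, $\sum_{a'}\|f_{a'}\|^2\le\zeta|U'|$, and so $\rad(W)^2\le2\zeta\,2^Rk|U'|$.

The gap is $2^{\Omega(t)}$, and the dimension is $2^Rm^{O(t)}$. Take $t$ to be a large constant for the first claim. For the second, take $t=\lfloor\log_7\log_2m\rfloor$. Now apply Theorem~\ref{thm:hard}.
\end{proof}

\section{Conclusions and Open Problems}

Up to constants, the error of private singular vector computation at coherence $\mu_1$ and gap $\gamma$ is $\min\{\sqrt{\mu_1}/\epsilon,\ \mu_1/(\epsilon^2\gamma)\}$. Allowing $\delta>0$ does not reduce it, while requiring polynomial time and pure privacy increases it, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. We leave three questions open.
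\begin{enumerate}
\item Is a loss of exactly $\sqrt{\log n}$ the right one for polynomial time? Theorem~\ref{thm:efficient} has an additional term when $\mu_1<\log^2n$, and Corollary~\ref{cor:hard} gives only a small power of $\log n$.
\item Our hardness proof takes $\epsilon$ polynomially small. Does it extend to constant $\epsilon$ under changes of a single entry?
\item What is the optimal error of rank-$k$ approximation under pure privacy for $k\ge2$?
\end{enumerate}

\appendix

\section{Deviation bounds}

\begin{lemma}\label{lem:tails}
Let $a\in\R^n$, let $g$ have independent $\Lap(1)$ coordinates, and let $y\sim N(0,1/L)^n$. Each of the events $|\langle a,g\rangle|>L\|a\|$ and $|\langle a,y\rangle|>\|a\|$ has probability at most $3e^{-L/2}$.
\end{lemma}

\begin{proof}
Assume $\|a\|=1$. The second bound is the Gaussian tail bound. For the first, apply Markov's inequality to $\E e^{\pm\langle a,g\rangle/2}=\prod_i(1-a_i^2/4)^{-1}\le4/3$.
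\end{proof}

\begin{lemma}\label{lem:anti}
If $y\sim N(0,\Sigma)$ with $\Sigma\ne0$ and $a$ is independent of $y$, then $\Pr\{\|y+a\|^2\le t\tr\Sigma\}\le\sqrt{et}$ for all $t>0$.
\end{lemma}

\begin{proof}
Condition on $a$. By Anderson's inequality~\cite{And55}, the probability is largest for $a=0$. That case is~\cite[Lemma A.1]{HR13}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ALO15} Z. Allen-Zhu, Z. Liao and L. Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. STOC, 2015.

\bibitem{And55} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. AMS} 6, 1955.

\bibitem{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.

\bibitem{BDWY16} M.-F. Balcan, S. S. Du, Y. Wang and A. W. Yu. An improved gap-dependency analysis of the noisy power method. COLT, 2016.

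\bibitem{BSS12} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{Bri02} A. Brieden. Geometric optimization problems likely not contained in APX. \emph{Discrete Comput. Geom.} 28, 2002.

\bibitem{CSS12} K. Chaudhuri, A. Sarwate and K. Sinha. Near-optimal differentially private principal components. NIPS, 2012.

\bibitem{CSS26} H. Chen, D. N. Sridharan and D. Steurer. Pure privacy for structured problems in polynomial time. arXiv:2612.34609, 2026.

\bibitem{DN03} I. Dinur and K. Nissim. Revealing information while preserving privacy. PODS, 2003.

\bibitem{dN25} T. d'Orsi and G. Novikov. Tight differentially private PCA via matrix coherence. arXiv:2510.26679, 2025.

\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem{HP14} M. Hardt and E. Price. The noisy power method: a meta algorithm with applications. NIPS, 2014.

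\bibitem{HR13} M. Hardt and A. Roth. Beyond worst-case analysis in private singular vector computation. STOC, 2013. arXiv:1211.0975.

\bibitem{HT10} M. Hardt and K. Talwar. On the geometry of differential privacy. STOC, 2010.

\bibitem{KT13} M. Kapralov and K. Talwar. On differentially private low rank approximation. SODA, 2013.

\bibitem{LNEN26} D. V. Le, T. D. Nguyen, A. Ene and H. L. Nguyen. Differentially private preconditioned power iteration method for principal component analysis that adapts to the coherence. arXiv:2610.36691, 2026.

\bibitem{LT19} J. Liu and K. Talwar. Private selection from private candidates. STOC, 2019. arXiv:1811.07971.

\bibitem{LV06} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. FOCS, 2006.

\bibitem{LV07} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 2007.

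\bibitem{MT07} F. McSherry and K. Talwar. Mechanism design via differential privacy. FOCS, 2007.

\bibitem{NRT99} A. Nemirovski, C. Roos and T. Terlaky. On maximization of quadratic form over intersection of ellipsoids with common center. \emph{Math. Program.} 86, 1999.

\bibitem{NEN26} T. D. Nguyen, A. Ene and H. L. Nguyen. Adaptive power iteration method for differentially private PCA. arXiv:2602.11454, 2026.

\bibitem{Pre73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\bibitem{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.

\bibitem{RA19} M. Reimherr and J. Awan. KNG: the $K$-norm gradient mechanism. NeurIPS, 2019.

\bibitem{Sid67} Z. \v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 1967.

\bibitem{Tal91} M. Talagrand. A new isoperimetric inequality and the concentration of measure phenomenon. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, 1991.

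\bibitem{VVYZ07} K. Varadarajan, S. Venkatesh, Y. Ye and J. Zhang. Approximating the radii of point sets. \emph{SIAM J. Comput.} 36, 2007.

\end{thebibliography}
\end{document}
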